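# The Three-Loop Euler-Heisenberg Lagrangian of Two-Dimensional Quantum Electrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the irreducible three-loop vacuum amplitude of massive spinor QED in 1+1 dimensions to all orders in a constant background field. We obtain: i) The three-loop Euler-Heisenberg Lagrangian in terms of a single proper-time integral over Legendre functions, ii) All of its weak-field coefficients and their asymptotic growth, which proves the three-loop case of the two-dimensional exponentiation conjecture, iii) The three-loop correction to the pair creation rate. Our coefficients differ from the published ones, which had spoken against the conjecture. We give independent checks and point out the likely origin of the difference.

## 1. Introduction

The effective Lagrangian of a constant electromagnetic field was found at one loop by Heisenberg and Euler [1], and at two loops by Ritus [2]. Fliegner, Schmidt and Schubert [3] presented a worldline form of the two-loop result (see also [4]). They also began the study of the three-loop vacuum amplitude in a constant field, and evaluated the planar and nonplanar sectors of its basic field-independent parameter integral. Closed forms at two loops were later obtained for self-dual fields [5] and in 1+1 dimensions [6, 7].

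A main reason for going to three loops is the conjecture that the corrections to weak-field pair creation exponentiate [8]. Huet, McKeon and Schubert [7] formulated a two-dimensional version of it. For a field $F_{12}=f$, put

$$\kappa=\frac{m^2}{2ef},\qquad \tilde\alpha=\frac{2e^2}{\pi m^2},\qquad \mathcal L^{(l)}\sim\frac{m^2}{2\pi}\sum_n(-1)^{l-1}c^{(l)}(n)\,(i\kappa)^{-2n}. \tag{1}$$

At one loop, $c^{(1)}(n)=(2n-2)!\,\zeta(2n)/(2\pi)^{2n}$. The conjecture says that higher loops multiply the leading imaginary part by $e^{\tilde\alpha\pi^2\kappa^2}$, and correspondingly that

$$\lim_{n\to\infty}\frac{c^{(l)}(n)}{c^{(1)}(n+l-1)}=\frac{(\tilde\alpha\pi^2)^{l-1}}{(l-1)!}. \tag{2}$$

The case $l=2$ was verified in [7].

The most advanced published three-loop calculation is that of Huet, Rausch de Traubenberg and Schubert, also in 1+1 dimensions [9, 10, 11]. They wrote the diagrams with one fermion loop as fourfold parameter integrals, and computed two coefficients analytically and a few more numerically. From the first eight they judged (2) unlikely to hold for $l=3$ [12]. The diagram with two fermion loops was treated numerically in [13].

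Here we evaluate all irreducible three-loop diagrams exactly, and show that (2) does hold for $l=3$. Sections 2 to 4 reduce the diagrams to one master integral and calculate it. The Lagrangian is given in eqs. (28) and (34), its consequences in section 6, and the comparison with earlier work in section 7. We leave out the reducible diagrams [14], which are built from derivatives of the lower-loop Lagrangians.

## 2. One-Loop Photon Amplitudes in a Constant Field

We work in Euclidean space with a two-component fermion, in units $2ef=1$. Then $m^2=\kappa$, and each Landau level has $1/4\pi$ states per unit area. The kinetic momenta in the background define an oscillator $a=\Pi_1+i\Pi_2$ with $[a,a^\dagger]=1$. The Dirac operator is

$$\begin{pmatrix} m& ia^\dagger\\ ia& m\end{pmatrix}.$$

Momenta are written as complex numbers, $k=k_1+ik_2$. Thus $k^2$ is a complex square and $|k|^2$ the Euclidean one.

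By gauge invariance the fermion loop depends on the quantum field only through the scalar $\delta F=\partial_1A_2-\partial_2A_1$, whose propagator equals unity in every gauge. We may therefore represent $\delta F$ by a potential with $A_1+iA_2=0$. This is the Euclidean form of the light-cone gauge [15]. The remaining component $\bar A=A_1-iA_2$ obeys $\delta F(k)=-\frac12k\bar A(k)$, so its propagator is $-4/k^2$. The fermion loop becomes

$$W=\mathrm{Tr}\ln\,(1-e\bar A S),\qquad S=a\,(a^\dagger a+\kappa)^{-1}, \tag{3}$$

and each internal photon contributes

$$-\frac{e^2}{\pi}\int\frac{d^2k}{\pi k^2}. \tag{4}$$

By transversality, the pole at $k=0$ cancels in the sum over orderings of the vertices. In a single ordering we cut out a disc around it and let the radius tend to zero. The only trace left by a gauge invariant regularization of (3) is a local term $A_\mu A_\mu$, which vanishes in this gauge. The three-loop diagrams are finite, and $e$, $m$ denote the bare parameters.

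Moving the plane waves through the loop replaces $S$ by the shifted operators

$$S_p=\int_0^1du\,u^\kappa :\!e^{-(1-u)(a^\dagger+\bar p)(a+p)}\!:(a+p). \tag{5}$$

Here $u=e^{-2ef\tau}$, where $\tau$ is the proper time of the propagator.

The integrand of (5) maps the coherent state $|z)=e^{za^\dagger}|0\rangle$ to $u^\kappa P\,e^{-(1-u)\bar pP}\,|z-(1-u)P)$, with $P=z+p$. A product of such operators therefore acts as $|z)\mapsto F(z)\,|Uz+b)$, where $U=\prod_i u_i$. Its trace is

$$\int\frac{d^2z}{\pi}\,e^{-|z|^2+\bar z(Uz+b)}F(z)=\frac1{1-U}\,F\Big(\frac b{1-U}\Big).$$

The argument of $F$ is the fixed point of $z\mapsto Uz+b$. The trace over Landau levels is thus

$$\mathrm{tr}\,(S_{p_n}\cdots S_{p_1})=\int_0^1 d^nu\,\frac{U^\kappa}{1-U}\,P_1\cdots P_n\,\exp\Big[-\sum_i(1-u_i)\,\bar p_iP_i\Big], \tag{6}$$

where the $P_i$ solve the cyclic system $P_{i+1}=u_iP_i+p_{i+1}-p_i$.

We will use the abbreviations

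$$V=1-U,\qquad V_{ij}=1-u_iu_j,\qquad t_i=\frac{1+u_i}{1-u_i},\qquad t_{ij}=t_i+t_j,$$

and note that $V_{ij}=\frac12t_{ij}(1-u_i)(1-u_j)$.

## 3. The Three-Loop Parameter Integrals

The quartic term of (3) has two planar contractions and one nonplanar contraction. The square of its quadratic term gives the ring diagram. We label the contributions by their number of fermion loops. Restoring the units, we have

$$\mathcal L^{(3)}_1=-\frac{e^3}{32\pi^3f}\,(2I_P+I_{NP}),\qquad \mathcal L^{(3)}_2=\frac{e^3}{32\pi^3f}\,I_R, \tag{7}$$

where

$$I_P=\int\frac{d^2k\,d^2q}{\pi^2k^2q^2}\,\mathrm{tr}\,(S_qSS_kS),\qquad I_{NP}=\int\frac{d^2k\,d^2q}{\pi^2k^2q^2}\,\mathrm{tr}\,(S_qS_{k+q}S_kS),$$

$$I_R=\int\frac{d^2k}{\pi}\Big(\frac{\mathrm{tr}\,S_kS}{k^2}\Big)^2 .$$

**The planar diagram.** Under normal ordering, the operator in (5) is $-(1-u)^{-1}\partial_{\bar p}$ of the exponential. Since $\partial_{\bar k}k^{-2}=-\pi\partial_k\delta^2(k)$, we find

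$$\Sigma\equiv\int\frac{d^2k}{\pi k^2}\,S_k=-\int_0^1du\,u^\kappa a^\dagger u^{a^\dagger a}=-(a^\dagger a+\kappa)^{-1}a^\dagger .$$

Hence $\Sigma S$ has the eigenvalues $-n/(n+\kappa)^2$, and

$$I_P=\sum_{n\ge1}\frac{n^2}{(n+\kappa)^4}=\int_0^1d^4u\,U^\kappa\,\frac{1+U}{V^3}. \tag{8}$$

In the same way $\mathcal L^{(2)}=-\frac{e^2}{8\pi^2}\sum_n n/(n+\kappa)^2$. Up to a field-independent constant, this is the result of [7],

$$\mathcal L^{(2)}=\frac{e^2}{8\pi^2}\,(\kappa\tilde\psi)',\qquad \tilde\psi(\kappa)=\psi(\kappa)-\ln\kappa+\frac1{2\kappa}.$$

**The nonplanar diagram.** For $(p_1,\dots,p_4)=(0,k,k+q,q)$ the cyclic system is solved by

$$\begin{aligned}VP_1&=-u_4V_{23}\,k-V_{34}\,q, & VP_2&=V_{14}\,k-u_1V_{34}\,q,\\ VP_3&=u_2V_{14}\,k+V_{12}\,q, & VP_4&=-V_{23}\,k+u_3V_{12}\,q.\end{aligned} \tag{9}$$

The exponent in (6) is $-\bar kX-\bar qY$, with

$$X=P_2-P_4+q-k=Ak+(1-c)q,\qquad Y=P_3-P_1-k-q=(c'-1)k+Bq, \tag{10}$$

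$$A=\frac{V_{23}V_{14}}V,\quad B=\frac{V_{12}V_{34}}V,\quad c=\frac{u_1V_{34}+u_3V_{12}}V,\quad c'=\frac{u_2V_{14}+u_4V_{23}}V .$$

Multiplying out shows that $AB+cc'=1$. The determinant of the Gaussian is therefore

$$\Delta=2-c-c'=\frac{\sigma}{2V}\prod_i(1-u_i),\qquad \sigma=t_1+t_2+t_3+t_4. \tag{11}$$

The Gaussian converges, because $4AB-(c-c')^2=4-(c+c')^2>0$.

Now put $\xi=X/q-1$ and $\eta=Y/k+1$. Then (9) gives

$$VP_1P_3=-kq\,(u_2u_4\,\xi+\eta),\qquad VP_2P_4=-kq\,(\xi+u_1u_3\,\eta),$$

so that

$$V^2\,\frac{P_1P_2P_3P_4}{k^2q^2}=u_2u_4\,\xi^2+u_1u_3\,\eta^2+(1+U)\,\xi\eta. \tag{12}$$

Let $\langle\cdot\rangle$ be the normalized Gaussian average. In a polynomial in $k$, integrating over $k$ at fixed $q$ amounts to setting $X=0$. In a polynomial in $q$, integrating over $q$ sets $Y=0$. This yields

$$\langle\xi^2\rangle=\langle\eta^2\rangle=1,\qquad \langle k/q\rangle=\frac{c-1}A,\qquad \langle q/k\rangle=\frac{1-c'}B .$$

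It follows that $\langle XY/kq\rangle=\Delta$ and $\langle\xi\eta\rangle=\Delta-1$. The average of (12) is thus $(1+U)\Delta-V_{13}V_{24}$.

We multiply by the value $1/\Delta$ of the Gaussian integral. The first term then reproduces (8), and we arrive at

$$I_{NP}=I_P-\int_0^1d^4u\,\frac{U^\kappa}{V^2}\,\frac{t_{13}\,t_{24}}{2\sigma}. \tag{13}$$

**The ring diagram.** For two vertices one has $P_1P_2=-k^2(1-u_1)(1-u_2)/V^2$, and (6) becomes

$$\frac{\mathrm{tr}\,S_kS}{k^2}=-2\int_1^\infty d^2t\,\frac{(u_1u_2)^\kappa}{t_{12}^3}\,e^{-2|k|^2/t_{12}} .$$

Squaring and integrating over $k$ gives

$$I_R=2\int_1^\infty\frac{d^4t\;U^\kappa}{\sigma\,t_{12}^2\,t_{34}^2}. \tag{14}$$

## 4. The Master Integral

Both (13) and (14) factorize once we write $1/\sigma=\int_0^\infty ds\,e^{-s\sigma}$. With $u=(t-1)/(t+1)$, define

$$g_\kappa(s)=\int_1^\infty\frac{dt}{t-1}\,u^\kappa e^{-st},\qquad h(s)=\int_1^\infty dt\,u^\kappa e^{-st}.$$

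Up to normalization, $g_\kappa$ is the scalar propagator in position space. We set $g=g_\kappa$ and $\tilde g=g_{\kappa+1}$. Differentiation, and one partial integration in $t$, give

$$g'=-h-g,\qquad \tilde g'=-h+\tilde g,\qquad w\equiv sh=\kappa(g-\tilde g). \tag{15}$$

In particular $w'=-\kappa(g+\tilde g)$ and $w''=(1+2\kappa/s)w$. All these functions decay exponentially for large $s$. For $s\to0$ we have $w\to1$, while $g$ and $\tilde g$ grow logarithmically.

We need the moments

$$M_i(\kappa)=\int_0^\infty ds\,g^i\tilde g^{4-i},\qquad J(\kappa)\equiv M_4(\kappa),\qquad M_0(\kappa)=J(\kappa+1).$$

We relate them by partial integration, as is done for moments of Bessel functions in [16]. Integrating $(w^4)'$ and $(sg^2\tilde g^2)'$ gives

$$M_4-M_0-2(M_3-M_1)=\frac1{4\kappa^4},\qquad M_2=2\kappa(M_3-M_1).$$

Therefore

$$M_2(\kappa)=\kappa\,[J(\kappa)-J(\kappa+1)]-\frac1{4\kappa^3}. \tag{16}$$

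Next let $\kappa>1$, and put $\nu=\kappa-\frac12$ and $y=sg'$. Eq. (15), taken at $\kappa$ and at $\kappa-1$, implies

$$\kappa g_{\kappa+1}=(\nu+s)g+\big(y+\tfrac12g\big),\qquad(\kappa-1)g_{\kappa-1}=(\nu+s)g-\big(y+\tfrac12g\big).$$

We square these, multiply by $g^2$, and integrate using $4g^3y=s(g^4)'$. The difference and the mean of the two results are

$$\kappa^2M_2(\kappa)-(\kappa-1)^2M_2(\kappa-1)=\nu J, \tag{17}$$

$$\tfrac12\big[\kappa^2M_2(\kappa)+(\kappa-1)^2M_2(\kappa-1)\big]=\int_0^\infty ds\,\big[(\nu+s)^2g^4+g^2y^2\big]. \tag{18}$$

All our parameter integrals depend on $\kappa$ only through $U^\kappa=e^{-2\kappa x}$. Here $x=efT$, and $T$ is the total proper time. We write $F\doteq\hat F$ if

$$F(\kappa)=2\int_0^\infty dx\,e^{-2\kappa x}\,\hat F(x)$$

up to a polynomial in $\kappa$. In the sense of distributions on $x>0$, we then have

$$\kappa F\doteq\tfrac12\hat F',\qquad F(\kappa\pm1)\doteq e^{\mp2x}\hat F,\qquad \kappa^{-n-1}\doteq\frac{(2x)^n}{n!}.$$

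Define the function $j$ by $J\doteq e^xj(x)$. Eqs. (16) and (17) become

$$M_2\doteq(j\sinh x)'-\frac{x^2}2,\qquad \kappa^2M_2\doteq-\frac{j'}{4\sinh x}. \tag{19}$$

Comparing the two gives a differential equation,

$$(j\sinh x)'''+\frac{j'}{\sinh x}=1. \tag{20}$$

Its boundary condition comes from large $\kappa$. In this limit $g_\kappa(r^2/8\kappa)\to2K_0(r)$. The inequality $u\le e^{-2/t}$ gives the bound $g_\kappa(s)\le2K_0(\sqrt{8(\kappa-1)s})$. Dominated convergence and the known moment $\int_0^\infty rK_0^4\,dr=\frac78\zeta(3)$ [16] then yield

$$\lim_{\kappa\to\infty}\kappa J(\kappa)=\tfrac72\zeta(3). \tag{21}$$

To solve (20), let $\theta=\sinh x\,\partial_x$. Multiplied by $\sinh^2x$, the equation reads

$$\mathcal Dj\equiv\theta^3j+\sinh x\;\theta(j\sinh x)=\sinh^2x .$$

Let $\mathcal O=\theta^2+\frac14\sinh^2x$. If $\mathcal O\chi_0=0$ and $\mathcal O\chi=\rho$, direct differentiation shows that

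$$\mathcal D(\chi_0\chi)=3\rho\,\theta\chi_0+\chi_0\,\theta\rho. \tag{22}$$

The equation $\mathcal O\chi=\epsilon^2\sinh^2x\,\chi$ is solved by the Legendre functions of degree $\epsilon-\frac12$. We expand them as

$$P_{\epsilon-1/2}(\cosh x)=\mathsf p_0+\epsilon^2\mathsf p_2+\dots,\qquad Q_{\epsilon-1/2}(\cosh x)=\mathsf q_0+\epsilon\,\mathsf q_1+\epsilon^2\mathsf q_2+\epsilon^3\mathsf q_3+\dots$$

Then $\mathcal O\mathsf p_2=\mathsf p_0\sinh^2x$ and $\mathcal O\mathsf q_2=\mathsf q_0\sinh^2x$. The Wronskian is $\mathsf p_0\theta\mathsf q_0-\mathsf q_0\theta\mathsf p_0=-1$. By (22), a solution of (20) is

$$j(x)=\tfrac12(\mathsf p_0\mathsf q_2-\mathsf q_0\mathsf p_2)=\frac14\Big[P_\mu\,\partial_\mu^2Q_\mu-Q_\mu\,\partial_\mu^2P_\mu\Big](\cosh x)\Big|_{\mu=-1/2}. \tag{23}$$

Near $x=0$, the function $P_\mu$ is even and analytic, with value $1$. The function $Q_\mu+P_\mu\ln(x/2)$ is also even and analytic, with value $-\gamma-\psi(\mu+1)$ [17]. The logarithms therefore cancel in (23). The result is even and analytic at the origin, and

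$$j(0)=-\tfrac14\psi''(\tfrac12)=\tfrac72\zeta(3). \tag{24}$$

The homogeneous solutions are $\mathsf p_0^2$, $\mathsf p_0\mathsf q_0$ and $\mathsf q_0^2$. They behave like $1$, $\ln x$ and $\ln^2x$ at the origin, so adding any nonzero combination of them would violate (21). Hence (23) is the required solution.

## 5. The Three-Loop Euler-Heisenberg Lagrangian

**One fermion loop.** In the integral in (13), the factor $U/V^2=1/(4\sinh^2x)$ depends only on $x$. For the remaining factors we use

$$\int_0^1\frac{du}u\,u^\kappa e^{-st}=g-\tilde g,\qquad\int_0^1\frac{du}u\,u^\kappa\,t\,e^{-st}=g+\tilde g .$$

Together with (19), this gives

$$\int_0^1\frac{d^4u}U\,U^\kappa\,\frac{t_{13}t_{24}}{2\sigma}=2\,(M_4-2M_2+M_0)\doteq2x^2-4j'\sinh x. \tag{25}$$

From (8) and (13) we then obtain

$$I_P\doteq\frac{x^3\cosh x}{3\sinh^3x}, \tag{26}$$

$$I_{NP}\doteq\frac{x^3\cosh x}{3\sinh^3x}-\frac{x^2}{2\sinh^2x}+\frac{j'}{\sinh x}. \tag{27}$$

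No polynomial terms occur, since both integrals vanish for $\kappa\to\infty$. The quenched Lagrangian is therefore

$$\boxed{\;\mathcal L^{(3)}_1=\frac{e^3}{32\pi^3f}\int_0^\infty dx\,e^{-2\kappa x}\,\mathcal F(x),\qquad \mathcal F=\frac{x^2}{\sinh^2x}-\frac{2x^3\cosh x}{\sinh^3x}-\frac{2j'(x)}{\sinh x}\;} \tag{28}$$

with $j$ given by (23). By (19) and (24), $\kappa^2M_2=\frac72\zeta(3)\kappa+O(1/\kappa)$. An equivalent form is thus

$$\mathcal L^{(3)}_1=\frac{e^3}{32\pi^3f}\Big[4\kappa^2\int_0^\infty ds\,g_\kappa^2\,g_{\kappa+1}^2-14\zeta(3)\,\kappa+\sum_{n\ge1}\frac{n(\kappa-2n)}{(n+\kappa)^4}\Big]. \tag{29}$$

**Two fermion loops.** Define

$$N_n(s)=\int_1^\infty d^2t\,(u_1u_2)^\kappa\,t_{12}^{-n}\,e^{-st_{12}} .$$

Then $N_n'=-N_{n-1}$ and $N_0=h^2$, and (14) reads $I_R=2\int_0^\infty N_2^2\,ds$. The following identities are checked by differentiation with (15), since both sides vanish at infinity:

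$$\begin{aligned}N_1&=hw-2\kappa g\tilde g=\frac1{2\kappa}\Big[\Big(1+\frac{2\kappa}s\Big)w^2-w'^2\Big],\\ N_3&=-\Big(s+\frac\kappa2\Big)N_2-\frac12s(s+2\kappa)N_1-\frac14ww' .\end{aligned} \tag{30}$$

They imply $N_2^2+2s^2N_1^2=Z'$, where

$$Z=sww'N_1+s^2(s+2\kappa)N_1^2+\frac\kappa2w^2g\tilde g-2N_2N_3-\Big(s+\frac\kappa2\Big)N_2^2. \tag{31}$$

To find $Z(0)$, let $\ell=\frac12(g+\tilde g)$. Then $w'=-2\kappa\ell$ and $g\tilde g=\ell^2-w^2/4\kappa^2$. For $s\to0$, eq. (30) gives $sN_1=1$ and $N_2=\ell-2-2N_3(0)/\kappa$, up to terms of order $s$ times logarithms. The function $\ell$ cancels in (31), leaving

$$Z(0)=\frac{2N_3(0)^2}{\kappa}-\frac1{8\kappa}.$$

At fixed $x$ the integral for $N_3(0)$ is elementary, and gives $N_3(0)\doteq\frac18(x\coth x)''$. This means $N_3(0)=\frac12\kappa^2\tilde\psi'(\kappa)$, so that

$$I_R=\frac1{4\kappa}-\kappa^3\tilde\psi'(\kappa)^2-4H(\kappa),\qquad H=\int_0^\infty ds\,s^2N_1^2. \tag{32}$$

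It remains to calculate $H$. By its definition, $N_1$ increases by $2g^2$ under $\kappa\to\kappa-1$. With $\Omega=s(s+2\nu)$, eqs. (15) and (30) give $sy'=\Omega g$ and $s(N_1+g^2)=y^2-\Omega g^2$. Hence

$$H(\kappa-1)-H(\kappa)=4\int_0^\infty ds\,s\,g^2\,(y^2-\Omega g^2).$$

Put $R_1=\int_0^\infty g^2y^2\,ds$ and $R_2=\int_0^\infty\Omega g^4\,ds$. We have $(y^2-\Omega g^2)'=-2(s+\nu)g^2$ and $y(0)=-1$. Integrating the derivative of $(y^2-\Omega g^2)^2$ therefore gives

$$H(\kappa-1)-H(\kappa)=1-4\nu\,(R_1-R_2).$$

Integrating $(sg^3y)'$ gives $3R_1+R_2=J/4$, while (18) equals $\nu^2J+R_1+R_2$. Using (19), we find

$$R_1-R_2\doteq\tfrac12e^x\varphi,\qquad\varphi\equiv j''+j'\coth x+\tfrac12j. \tag{33}$$

It follows that $H\doteq-\varphi'/(2\sinh x)$, again with no polynomial term. The result is

$$\boxed{\;\mathcal L^{(3)}_2=\frac{e^3}{32\pi^3f}\Big[\frac1{4\kappa}-\kappa^3\tilde\psi'(\kappa)^2+4\int_0^\infty dx\,e^{-2\kappa x}\,\frac{\varphi'(x)}{\sinh x}\Big]\;} \tag{34}$$

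## 6. Weak-Field Expansion and Pair Creation

We write the expansions of (28) and (34) as

$$\mathcal L_1^{(3)}\sim\frac{\tilde\alpha^2m^2}{128\pi}\sum_{n\ge0}\frac{a_n}{(2\kappa)^{2n}},\qquad\mathcal L_2^{(3)}\sim\frac{\tilde\alpha^2m^2}{128\pi}\sum_{n\ge0}\frac{b_n}{(2\kappa)^{2n}} .$$

Thus $a_n=\mathcal F^{(2n)}(0)$, and $c^{(3)}(n)=\frac{\tilde\alpha^2}{64}(-4)^{-n}(a_n+b_n)$.

Inserting $j=\sum j_nx^{2n}$ into (20) expresses $(2n)^3j_n$ as a rational linear combination of $1$ and the lower coefficients. Starting from $j_0=\frac72\zeta(3)$,

$$j=j_0+\frac{1-j_0}8\,x^2+\frac{17j_0-29}{1536}\,x^4+\frac{1087-507j_0}{552960}\,x^6+\dots$$

All $a_n$ and $b_n$ therefore lie in $\mathbb Q+\mathbb Q\,\zeta(3)$, and follow without any integration. The first ones are:

| $n$ | $a_n$ | $b_n$ |
|---|---|---|
| 0 | $-\frac32+\frac74\zeta(3)$ | $-\frac34+\frac78\zeta(3)$ |
| 1 | $-\frac{19}{96}-\frac{77}{64}\zeta(3)$ | $\frac{169}{144}-\frac{35}{32}\zeta(3)$ |
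| 2 | $\frac{6521}{1920}+\frac{763}{256}\zeta(3)$ | $-\frac{112423}{23040}+\frac{4361}{1024}\zeta(3)$ |

Their growth is governed by the singularities of $j$. By (20) these can lie only at $x=i\pi N$ with integer $N$. We use two standard relations [17], valid for $\mathrm{Re}\,x>0$:

$$Q_{\epsilon-1/2}-Q_{-\epsilon-1/2}=-\pi\tan(\pi\epsilon)\,P_{\epsilon-1/2},\qquad Q_\mu\big|_{x+i\pi N}=e^{-i\pi N(\mu+1)}\,Q_\mu\big|_x .$$

The first gives $\mathsf q_1=-\frac{\pi^2}2\mathsf p_0$, and turns (23) into

$$\pi^2j=\mathsf q_0\mathsf q_3-\mathsf q_1\mathsf q_2-\frac{\pi^2}3\mathsf q_0\mathsf q_1 .$$

Expanding the second in $\epsilon$ then yields

$$j(x+i\pi N)=(-1)^N\Big[j+\frac{i\pi^3N}4\,\mathsf p_0^2-\frac{\pi^2N^2}2\,\mathsf p_0\mathsf q_0-\frac{i\pi}3N(N^2-1)\,\mathsf q_0^2\Big](x). \tag{35}$$

This determines all singularities of the integrands. For $N=1$ it says that $j(i\pi+\delta)$ equals $-\frac{\pi^2}2\mathsf p_0(\delta)^2\ln\delta$ plus an even analytic function of $\delta$. Since $\mathsf p_0^2=1-\delta^2/8+\dots$, we get

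$$\mathcal F(i\pi+\delta)=\frac{2i\pi^3}{\delta^3}+\frac{4\pi^2}{\delta^2}-\frac{4i\pi}\delta+\frac{\pi^2}4\big(1+O(\delta^2)\big)\ln\delta+\text{analytic}. \tag{36}$$

The only other singularity with $|x|<2\pi$ is the complex conjugate one. Darboux's method gives

$$a_n=4\,(-1)^n\,\frac{(2n)!}{\pi^{2n}}\Big[2n^2-n+1-\frac{\pi^2}{16n}+O(n^{-3})\Big]. \tag{37}$$

In $\varphi$, the poles at $\delta=0$ produced by $j''$ and by $j'\coth x$ cancel. Hence $\varphi'/\sinh x$ has only a logarithmic singularity there. In $\kappa^2\tilde\psi'$ the coefficient of $(2\kappa)^{1-2n}$ is $O((2n)!/\pi^{2n})$. The same bound follows for the coefficient of $(2\kappa)^{-2n}$ in its square. Altogether $b_n=O((2n)!/\pi^{2n})$, which is smaller than $a_n$ by a factor $n^2$.

With or without the ring diagram, we conclude that

$$\frac{c^{(3)}(n)}{c^{(1)}(n+2)}=\frac{(\tilde\alpha\pi^2)^2}2\Big[1-\frac2n+O(n^{-2})\Big]. \tag{38}$$

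This proves (2) for $l=3$.

For an electric field $E$ we have $\pi^2\kappa^2=-\lambda^2$, where $\lambda=\pi m^2/2eE$. The contour is then rotated onto the imaginary $x$-axis. This is allowed because (35) grows only polynomially in $N$.

The integrand is real between $0$ and $i\pi$, so the leading imaginary part comes from (36). The poles contribute half their residue, and the logarithm contributes its jump by $i\pi$. We find

$$\mathrm{Im}\,\mathcal L_1^{(3)}=\frac{eE}{4\pi}\,e^{-2\lambda}\,\tilde\alpha^2\Big[\frac12\lambda^2(\lambda-1)^2-\frac{\pi^2}{64}\lambda+O(\lambda^{-1})\Big]. \tag{39}$$

The ring diagram adds $\lambda^2/12+O(\lambda)$ to the bracket. The leading term $\frac12(\tilde\alpha\lambda^2)^2$ is the one required by exponentiation.

## 7. Comparison with Other Calculations

**Zero mass.** For $m\to0$ the fermion determinant is known exactly [18]. It is a Gaussian times the determinant of $e^{2\phi}$ projected onto the lowest Landau level, where $\nabla^2\phi=-e\,\delta F$.

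Expanding this determinant in $2\phi$, the quartic vertex at momenta $(k,-k,q,-q)$ is

$$-\frac1\pi\,e^{-|k|^2-|q|^2}\,\big|\cosh(k\bar q)-1\big|^2 .$$

We close it with the propagators $4e^2/|k|^4$ and $4e^2/|q|^4$, and include the symmetry factor $\frac18$. This gives

$$\mathcal L_1^{(3)}\big|_{m=0}=-\frac{e^3}{16\pi^3f}\sum_{n\ge1}\frac1{(2n)^2(2n-1)^2}=\frac{e^3}{16\pi^3f}\,\big[2\ln2-\zeta(2)\big].$$

In (29), the limit $\kappa\to0$ gives $\kappa g_\kappa g_{\kappa+1}\to E_1(2s)$, the exponential integral. Since $\int_0^\infty E_1(2s)^2ds=\ln2$, the two results agree. This check involves neither our gauge nor our parameter integrals.

**Zero field.** In [10] the quenched diagrams are given in a covariant gauge. They consist of a planar integral, and a nonplanar one with a logarithmic and a rational part. At $f=0$, in the normalization of $a_0$, these contribute as follows:

- The planar integral equals $-\frac13$ [10].
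- The logarithmic part equals $-\frac{13}{12}+\frac78\zeta(3)$ [11].
- After symmetrization, the rational part becomes $4\int_0^\infty r^3K_0^2K_1^2\,dr-\frac13$. By [16] this equals $-\frac1{12}+\frac78\zeta(3)$.

Their sum is our $a_0$. In [10] this same number is quoted for the nonplanar diagram alone.

**Order $f^2$.** Here we disagree with the literature. We find $-a_1/4=\frac{19}{384}+\frac{77}{256}\zeta(3)$, whereas [10] has $-\frac1{30}-\frac{251}{120}+\frac{35}{16}\zeta(3)$.

The planar integrand of [10] is what one obtains by multiplying the Fourier transforms of the translation invariant parts of the propagators. This leaves out the Schwinger phases. They cancel for two vertices, but for four vertices they combine into the flux through the quadrilateral.

The effect can be seen in a trace of four scalar heat kernels with proper times $z_i/ef$. The exact trace is proportional to $1/\sinh\sum z_i$. Without the phases one gets $1/(\prod\cosh z_i\sum\tanh z_i)$ instead, and the denominator $\sum\tanh z_i$ appears in both diagrams of [10]. We believe this to be the origin of the difference. In (6) the phases are included automatically.

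**Tunnelling.** In one space dimension, a created particle moves in the mean field $\bar E=E-e/2$ and has the shifted mass $M^2=m^2-e^2/\pi$ (cf. [15, 19]). One therefore expects

$$\mathrm{Im}\,\mathcal L\approx\frac{e\bar E}{4\pi}\exp\Big(-\frac{\pi M^2}{e\bar E}\Big).$$

This argument is heuristic, and we have not used it above. At order $\tilde\alpha^2$ it gives exactly $\frac12\lambda^2(\lambda-1)^2$, which matches the first three orders in $\lambda$ of (39).

## 8. Discussion

The three-loop vacuum amplitude in a constant field, considered in [3] at lowest order in the field, has been evaluated here for any field strength in two dimensions. The fourfold integrals of earlier work reduce to single ones. The only new function, $j$, is built from $P_{-1/2}$ and $Q_{-1/2}$, which are complete elliptic integrals, and from their derivatives with respect to the degree.

Eq. (13) shows how exponentiation comes about at this order. The nonplanar diagram contains an exact copy of the planar one, and the remainder is less singular at $x=i\pi$. All three contractions therefore contribute equally to the leading pole.

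Our results are restricted to two dimensions and three loops. They do not decide (2) for $l\ge4$, or the four-dimensional conjecture. The representation (6) holds for any number of photons, and could serve as a starting point for the four-loop case.
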